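# Nef cones for up to eleven points on surfaces of degree $d\ge6$ in ${\bf P}^3$

Claude

*Autonomous unpublished manuscript*

**Abstract:** The expected description of the nef cone of a very general surface of degree $d$ in ${\bf P}^3$, blown up at $n$ very general points, is proved for every $d\ge6$ and $n\le11$, and for $n=12$ when $d$ is even. For very general K3 surfaces of every genus and $n\le12$, it is proved for all classes of self-intersection at least 2. Earlier work of OpenAI, Rollenske and Cao treats points of equal multiplicity; here the multiplicities are arbitrary.

## 1. Introduction

Consider a smooth complex projective surface $S$ with Picard group generated by an ample class $H$, and let $E_1,\ldots,E_n$ be the exceptional curves of its blow up at $n$ very general points. To real numbers $m_1,\ldots,m_n\ge0$ we attach the class
$$L=H-m_1E_1-\cdots-m_nE_n.$$
If $L$ is nef, then $L^2\ge0$. Asking whether the converse holds is the asymptotic form of asking for the Hilbert functions of fat points on $S$. We take $S$ to be either a very general surface of degree $d\ge4$ in ${\bf P}^3$, or a very general polarized K3 surface of genus $g\ge2$, so that $H^2=2g-2$.

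For equal multiplicities much has recently been learned (see the table in Section 3). OpenAI proved Nagata's conjecture [O1], and showed that the converse holds on any polarized surface if the $m_i$ are equal and $n$ is large [O2]. Rollenske [R] settled $n=1$ for K3 surfaces of genus 2 and for most degrees $d$. Cao [C] settled equal multiplicities for all $n$ and all $d\ge4$, and showed that the nef cone is not polyhedral when $n\ge2$. To our knowledge, the whole cone had not been determined for any of these surfaces with $n\ge2$.

Here we determine it for all $d\ge6$ and $n\le11$. We obtain this from a result on K3 surfaces of arbitrary genus. We do not settle the question for larger $n$, for quintics, or for the K3 surfaces themselves. For K3 surfaces and $n\le12$, the classes left undecided all satisfy $0\le L^2<2$.

## 2. Conjectures and Main Result

De Volder and Laface [DL] conjecture that linear systems with general fat points on a very general K3 surface have the expected dimension, apart from two series of systems of self-intersection zero. The interpolation problem for surfaces in ${\bf P}^3$ is studied by Huizenga [Hu]. The following is the expected asymptotic statement. For K3 surfaces it follows from the conjecture of [DL].

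**Conjecture 2.1**: *For $S$ and $L$ as above, $L$ is nef if and only if $L^2\ge0$. Equivalently, the $E_i$ are the only irreducible curves of negative self-intersection on the blow up.*

Our result also allows any number of further points of a special kind. A *block* is a list of $2r$ copies of a real number $m$, where $r\ge1$ and $rm\ge1$. Call a list *paired* if it is a union, possibly empty, of blocks.

**Theorem 2.2**: *Let $L=H-\sum m_iE_i$ with all $m_i\ge0$.*

*(a) Let $S\subset{\bf P}^3$ be very general of degree $d\ge6$. Then Conjecture 2.1 holds for $n\le11$, and for $n\le12$ if $d$ is even. More generally, $L$ is nef if $L^2\ge0$ and the list of multiplicities becomes paired on deleting at most 11 entries (at most 12 if $d$ is even).*

*(b) Let $S$ be a very general K3 surface of any genus. Then $L$ is nef if $L^2\ge2$ and the list becomes paired on deleting at most 12 entries.*

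In terms of Hilbert functions, take $d\ge6$, $n\le11$ and integers $t,m_i\ge0$. Then $h^0(tH-\sum m_iE_i)=0$ whenever $dt^2<\sum m_i^2$. By Kawamata–Viehweg vanishing, the fat points impose independent conditions on $|tH|$ whenever $t>d-4$ and $d(t-d+4)^2>\sum(m_i+1)^2$.

To prove the theorem we degenerate a K3 surface to a chain of surfaces glued along copies of an elliptic curve. The two ends are rational, and each carries six points of arbitrary multiplicity and one of multiplicity 1. Each surface in between is ruled and carries one block.

Two standard facts are used throughout. First, in an irreducible family the locus where a given numerical class is effective is closed. Thus a class effective on a very general member is effective on every member, and a real class nef on one member is nef on a very general one. Second, if $L$ is nef, it stays nef when the $m_i$ are replaced by smaller nonnegative numbers.

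The first lemma exchanges a point for a divisor of self-intersection $-1$. It is a variant of the reflection method of Petrakiev [P], Dionne and Roth [DR], and Laface and Ugaglia [LU].

**Lemma 2.3**: *Let $\beta,G_1,\ldots,G_s$ be distinct irreducible curves on a smooth projective rational surface $Y$. Suppose $\varepsilon=\beta+\sum c_jG_j$, with rational $c_j\ge0$, satisfies $\varepsilon^2=-1$ and $\varepsilon\cdot G_j=0$ for all $j$. Let $P$ be a real class with $P\cdot\beta=0$, and let $m\ge0$. If $P-m\varepsilon$ is nef, then $P-mE$ is nef on the blow up of $Y$ at a very general point.*

**Proof**: Since ${\rm Pic}(Y)$ is countable, it is enough to show that $P\cdot A\ge m\mu$ whenever $A$ is a line bundle having, at every point of $Y$, a nonzero section of multiplicity at least $\mu\ge0$. Put $b=A\cdot\varepsilon$, and let $k$ be the largest integer such that $A-k\beta$ is effective. Since $\varepsilon\cdot\beta=-1$, we have
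$$0\le(P-m\varepsilon)\cdot(A-k\beta)=P\cdot A-m(b+k).$$
So it suffices to prove $\mu\le b+k$.

Choose local coordinates $x,y$ at a smooth point of $\beta$ lying on no $G_j$, with $\beta=\{y=0\}$, and trivialize $A$ there. A section of order exactly $i$ along $\beta$ has the form $f(x)y^i+O(y^{i+1})$. Write its divisor as $i\beta+\sum n_jG_j+Z$, where $Z$ contains neither $\beta$ nor any $G_j$. Then
$${\rm ord}_0f\le Z\cdot\beta\le Z\cdot\varepsilon=b+i.\tag{1}$$

Take a basis $\{s_\nu\}$ of $H^0(A)$ adapted to the filtration by order along $\beta$, with $s_\nu$ of order $i_\nu$. As $t\to0$, the functions $t^{-i_\nu}s_\nu(x,ty)$ converge to the leading terms of the $s_\nu$, which are linearly independent.

For each small $t\ne0$, choose a nonzero section of multiplicity at least $\mu$ at $(0,t)$. Substitute $ty$ for $y$, express the result in terms of the functions above, and scale it so that the largest coefficient has modulus 1. A subsequence converges to a nonzero function
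$$F=\sum_{i=0}^kf_i(x)y^i$$
of multiplicity at least $\mu$ at $(0,1)$. Each nonzero $f_i$ is the leading coefficient of a section of order $i$, and so satisfies (1).

Let $i$ be least with $f_i\ne0$. The operator $\prod_{j=i+1}^k(y\,\partial/\partial y-j)$ has order $k-i$ and takes $F$ to a nonzero multiple of $f_i(x)y^i$. Hence $\mu-(k-i)\le b+i$, as required. $\diamondsuit$

Next we construct the ends of the chain. The nef class we start from comes from the theory of anticanonical surfaces [H]; such classes on ten points are also used in degenerations by Ciliberto, Miranda and Roé [CMR]. Specializing to a chain of infinitely near points on an auxiliary curve is a device of Harbourne and Roé [HR].

**Lemma 2.4**: *Let $D$ be an elliptic curve and $N\in{\rm Pic}^0(D)$ a line bundle of infinite order. There is a blow up $X$ of ${\bf P}^2$ at nine points, containing $D$ as an anticanonical curve with normal bundle $N$, and there is a $(-1)$-curve $e\subset X$, with the following property. For any real $m_1,\ldots,m_6\ge0$ and $a=1+\frac12\sum m_i^2$, the class*
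$$e+aD-E_0-m_1E_1-\cdots-m_6E_6$$
*is nef on the blow up of $X$ at seven very general points.*

**Proof**: Fix an origin $o\in D$ and a point $\tau$ of order 2, and embed $D$ as a plane cubic by $h=2o+\tau$. Define $p\in D$ by $N={\cal O}_D(o-p)$. Let $X$ be obtained by blowing up $\tau$, then seven successive infinitely near points of $D$ at $o$, and then $p$. Call the total exceptional classes $e_1,\ldots,e_9$, in this order, and put $e=e_9$. The strict transform of $D$ is anticanonical, and its normal bundle is $3h-\tau-7o-p\sim o-p$.

There is a line cutting $2o+\tau$ on the cubic. There is also a conic cutting $6o$, which is irreducible because no line cuts $3o$. Thus the following are classes of irreducible $(-2)$-curves:
$$\alpha_1=2h-e_2-\cdots-e_7,\qquad \alpha_i=e_{9-i}-e_{10-i}\quad(2\le i\le7),\qquad \alpha_8=h-e_1-e_2-e_3.$$
They form a configuration of type $D_8$, in which $\alpha_1,\ldots,\alpha_6$ is a chain and both $\alpha_7$ and $\alpha_8$ meet $\alpha_6$. They are orthogonal to $e$ and $D$. For $1\le i\le6$, set
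$$\varepsilon_i=\alpha_i+\cdots+\alpha_6+\tfrac12(\alpha_7+\alpha_8).$$
Then $\varepsilon_i\cdot\alpha_j$ is $-1$ for $j=i$, is $1$ for $j=i-1$, and is $0$ otherwise. In particular, $\varepsilon_i\cdot\varepsilon_j=-\delta_{ij}$.

Choose $p_0\in D$ so that $p_0$ and $p$ are independent over ${\bf Z}$. Let $Y$ be the blow up of $X$ at $p_0$, and let $D'=D-E_0=-K_Y$, so that $D'^2=-1$. By adjunction, a negative curve on $Y$ is $D'$, a $(-1)$-curve, or a $(-2)$-curve disjoint from $D'$.

A class $ch-\sum a_ie_i-a_0E_0$ restricts trivially to $D'$ exactly when
$$a_0=a_9=0,\qquad 3c=\sum a_i,\qquad c\equiv a_1\pmod 2.$$
These classes form a sublattice of index 2 in the root lattice of type $E_8$. The span of the $\alpha_i$ lies in this sublattice and has discriminant 4, so the two coincide. A combination of the $\alpha_i$ meeting each of them nonnegatively has no positive coefficient, by negative definiteness. Therefore the $\alpha_i$ are the only $(-2)$-curves.

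We may assume $m_1\ge\cdots\ge m_6$. Put $m_7=0$ and
$$M=e+aD-E_0-\sum_{i=1}^6m_i\varepsilon_i.$$
Then $M^2=2a-2-\sum m_i^2=0$ and $M\cdot D=1$. Since $D$ is nef, $M$ lies in the closed positive cone, and so meets every effective divisor of nonnegative self-intersection nonnegatively. It remains to check the negative curves.

We have $M\cdot D'=0$, $M\cdot\alpha_7=M\cdot\alpha_8=0$, and $M\cdot\alpha_i=m_i-m_{i+1}\ge0$ for $i\le6$. If $G$ is a $(-1)$-curve, then $(G+D')^2=0$, so $M\cdot G=M\cdot(G+D')\ge0$. Hence $M$ is nef.

Now apply Lemma 2.3 for $i=6,5,\ldots,1$ in turn, taking $\beta=\alpha_i$, $\varepsilon=\varepsilon_i$, $m=m_i$ and
$$P=e+aD-E_0-\sum_{j<i}m_j\varepsilon_j-\sum_{j>i}m_jE_j.$$
At each step $P\cdot\alpha_i=0$, and the points already blown up lie on none of the $\alpha_j$. The result is the required nef class, with $p_0$ on $D$. It remains nef when all seven points are very general. $\diamondsuit$

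The next lemma treats the middle of the chain. Its proof adapts the theta function argument of [O1], as presented by Tevelev [T], to ruled surfaces of degree zero. We use an involution to obtain the triangle of exponents which that argument needs.

**Lemma 2.5**: *Let $(D,N)$ be a very general elliptic curve with a line bundle of degree 0. On ${\bf P}({\cal O}_D\oplus N)$, let $f$ be the numerical class of a fibre and $\sigma$ that of the two natural sections. If $r\ge1$ and $rm\ge1$, then*
$$\Lambda=rm^2\sigma+f-m(E_1+\cdots+E_{2r})$$
*is nef on the blow up at $2r$ very general points.*

**Proof**: The class $\Lambda$ is nonnegative on components of fibres, since $0\le m\le rm^2$. Any other irreducible curve has class $k\sigma+lf-\sum\mu_iE_i$ with $k\ge1$, $l\ge0$ and $0\le\mu_i\le k$. Suppose such a curve meets $\Lambda$ negatively. We sum over all permutations of the points, pass to a large multiple, and add a fibre. This gives a class
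$$\gamma=k\sigma+lf-\mu\sum E_i,\qquad k,l\ge1,\quad 0\le\mu\le k,\quad \Lambda\cdot\gamma<0,$$
which is effective for every $(D,N)$ and every choice of distinct points. We will show that $r\mu^2\le kl$. This is a contradiction, since it gives
$$\Lambda\cdot\gamma=lrm^2+k-2rm\mu\ge2m\sqrt{klr}-2rm\mu\ge0.$$
If $kr<l$, then $r\mu^2\le rk^2\le kl$. So assume $kr\ge l$, and set
$$W=2\sqrt{klr}\ge2l,\qquad s=\frac{W-l}{2k},\qquad \eta=\frac{l}{8k}-\frac s4.$$

For small real $q>0$, take $D={\bf C}^*/q^{\bf Z}$. Choose $N$ so that the complement of the two sections is the quotient of $({\bf C}^*)^2$ by $(x,y)\mapsto(qx,q^sy)$. Fix distinct $x_1,\ldots,x_r\in{\bf C}^*$. As our $2r$ points take $P_i=(q^{-1/4}x_i,q^\eta)$ and their inverses; these are distinct in the quotient for small $q$.

An effective divisor of class $\gamma$ is defined by a nonzero holomorphic function
$$\Phi=\sum_{j=0}^k\Phi_j(x)y^j,\qquad \Phi(qx,q^sy)=cx^{-l}\Phi(x,y),$$
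for some constant $c\ne0$. The product $F=\Phi(x,y)\Phi(1/x,1/y)$ has multiplicity at least $2\mu$ at each $P_i$, and satisfies
$$F(1/x,1/y)=F(x,y),\qquad F(qx,q^sy)=q^{-l}x^{-2l}F(x,y).$$
These equations say that
$$F=\sum_{a\in{\bf Z},\ |j|\le k}u_{a,j}\,q^{(a^2+2saj)/(4l)}x^ay^j,$$
where $u_{a,j}$ is constant on the orbits of the group generated by $(a,j)\mapsto(-a,-j)$ and $(a,j)\mapsto(2l-a,-j)$. There are finitely many orbits.

Write $b=a+sj$. The coefficient of $x^ay^j$ in $F(q^{-1/4}x,q^\eta y)$ is $u_{a,j}q^{w(a,j)}$, where
$$4l\,w(a,j)=b^2-lb+\frac{l^2j}{2k}-s^2j^2.$$
Scale this function so that its largest coefficient has modulus 1, and let $q\to0$. Since $w$ grows quadratically on each orbit, a subsequence converges locally uniformly to a nonzero Laurent polynomial $G$. It has multiplicity at least $2\mu$ at each $(x_i,1)$, and each of its exponents minimizes $w$ on its orbit. Comparing such an exponent $(a,j)$ with $(-a,-j)$ and $(2l-a,-j)$ gives
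$$\frac{lj}{2k}\le b\le l-\frac{lj}{2k},\qquad j\ge-k.$$
Thus the Newton polygon of $G$ lies in the triangle $T$ with vertices
$$(l/2-sk,\,k),\qquad(-l/2+sk,\,-k),\qquad(3l/2+sk,\,-k).$$
Its area is $2kl$. Since $sk\ge l/2$, its horizontal width is $l+2sk=W$. Its longest vertical chord therefore has length $v=4kl/W=W/r$.

Write $G=(y-1)^\nu G_1$ with $G_1(x,1)\ne0$. The Newton polygon of $G_1$ lies in $T\cap(T-(0,\nu))$. Hence $\nu\le v$, and this intersection is a triangle homothetic to $T$ with ratio $1-\nu/v$. Counting the roots of $G_1(x,1)$ at the $x_i$, we get
$$r(2\mu-\nu)\le W(1-\nu/v)=r(v-\nu).$$
So $2\mu\le v=2\sqrt{kl/r}$, which is the inequality $r\mu^2\le kl$. $\diamondsuit$

We now glue these surfaces together.

**Proposition 2.6**: *Let $S$ be a very general K3 surface of genus $g\ge2$. Suppose the multiplicities of $L$ consist of two 1's, at most twelve arbitrary nonnegative numbers, and a paired list. If $L^2\ge0$, then $L$ is nef.*

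**Proof**: By adding zeros and then increasing one of the arbitrary entries, we may assume that there are exactly twelve of them, $m_1,\ldots,m_{12}$, and that $L^2=0$. Let there be $\ell\ge0$ blocks, the $j$th consisting of $2r_j$ copies of $z_j$.

Fix a very general pair $(D,N)$. Let $(X,e)$ and $(X',e')$ be given by Lemma 2.4 for $N$ and $N^{-1}$. The line bundles $e+gD$ on $X$ and $e'$ on $X'$ both have degree 1 on $D$. We can therefore glue $X$ to $X'$ along $D$, by a suitable translation, so that they define a line bundle $H_0$ on $S_0=X\cup X'$. We have $H_0^2=2g-2$.

The two normal bundles of $D$ are inverse to each other, so $S_0$ is a $d$-semistable K3 surface of type II. By Friedman's theorem [F, Theorem 5.10], its versal deformation has a smooth 20-dimensional component $V$ with the following properties. The $d$-semistable locally trivial deformations form a smooth hypersurface $V_0\subset V$. The fibres over $V\setminus V_0$ are smooth K3 surfaces. Along $D$ the family is locally $xy=t$, where $t$ is an equation of $V_0$.

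The obstruction to extending $H_0$ is the image of its Chern class in the one-dimensional spaces $H^2({\cal O})$ of the fibres. It is thus a holomorphic function $u$ on $V$. If the gluing is changed by a small translation, we remain in $V_0$, and $u$ becomes the logarithm of the difference in ${\rm Pic}^0(D)$ of our two bundles of degree 1. This vanishes to order exactly one in the translation. Hence $\{u=0\}$ is smooth and transverse to $V_0$.

A disc in $\{u=0\}$ transverse to $V_0$ gives a smoothing of $S_0$ with smooth total space, on which $H_0$ extends to a line bundle ${\cal H}$. On the smooth fibres ${\cal H}$ is primitive, because it has intersection number 1 with the integral cohomology class given by $D$ on $X$ and by $0$ on $X'$.

Make a base change of order $\ell+1$ and take the standard resolution. The central fibre becomes a reduced chain
$$Y_0=X,\quad Y_1,\ \ldots,\ Y_\ell,\quad Y_{\ell+1}=X',$$
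where $Y_j\cong{\bf P}({\cal O}_D\oplus N)$ and ${\cal H}|_{Y_j}\equiv f$ for $1\le j\le\ell$. Choose seven very general points on each end and $2r_j$ on each middle component $Y_j$. Blow up disjoint sections through them, with exceptional divisors ${\cal E}_i$. Assign the multiplicities $1,m_1,\ldots,m_6$ to the points on $X$, the multiplicities $1,m_7,\ldots,m_{12}$ to those on $X'$, and the $j$th block to those on $Y_j$. Put
$$a=1+\tfrac12\sum_{i=1}^6m_i^2,\qquad a'=1+\tfrac12\sum_{i=7}^{12}m_i^2,\qquad t_j=r_jz_j^2.$$
The equation $L^2=0$ says exactly that $a+a'+\sum t_j=g$.

Adding a real multiple of $Y_0+\cdots+Y_j$ to ${\cal H}$ subtracts a multiple of the class of the double curve on $Y_j$, adds the same multiple on $Y_{j+1}$, and changes nothing else. So there are real numbers $c_j$ such that ${\cal H}+\sum c_jY_j$ restricts numerically to $e+aD$ on $X$, to $t_j\sigma+f$ on each middle $Y_j$, and to $e'+a'D$ on $X'$. Let ${\cal L}$ be obtained from it by subtracting the ${\cal E}_i$ with the assigned multiplicities. By Lemmas 2.4 and 2.5, ${\cal L}$ is nef on every component of the central fibre. On the other fibres it restricts to $L$.

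Suppose an integral class $\gamma=kH-\sum\mu_iE_i$ is effective on all the smooth fibres. After shrinking the disc, the corresponding line bundle on the total space has a nonzero section. Removing vertical components from its divisor gives an effective divisor ${\cal C}$, which cuts an effective cycle on the central fibre. Intersection numbers are constant in the family, so
$$L\cdot\gamma=\sum_j({\cal L}|_{Y_j})\cdot({\cal C}|_{Y_j})\ge0,\tag{2}$$
where $Y_j$ now denotes the blown up component.

By Riemann–Roch and semicontinuity, one of $H$ and $-H$ is effective on all the smooth fibres, and (2) excludes $-H$. Being effective, primitive and of square $2g-2$, the class $H$ makes each of these K3 surfaces a limit of polarized K3 surfaces of genus $g$. Every class effective on the blow up of a very general one at very general points is therefore effective on our smooth fibres, and so satisfies (2). $\diamondsuit$

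The main result follows.

**Proof of Theorem 2.2**: For (b), blow up two more very general points, with exceptional curves $E'$ and $E''$. Then $L-E'-E''$ has nonnegative self-intersection, so it is nef by Proposition 2.6. Hence $L$ is nef.

For (a), let $K\subset{\bf P}^g$ be a very general K3 surface of genus $g=d-1$. A general linear section of $K$ of codimension 2 consists of $2g-2$ reduced points in linearly general position in ${\bf P}^{g-2}$ [ACGH, Chapter III, §1]. So the span of at most $g-2$ general points of $K$ meets $K$ scheme-theoretically in just those points.

Consequently, projection from $g-3=d-4$ very general points of $K$ is a birational morphism from the blow up $\tilde K$ of these points onto a surface $S'\subset{\bf P}^3$. The degree of $S'$ is $2g-2-(g-3)=d$. The pullback of ${\cal O}_{S'}(1)$ is
$$H'=H_K-E'_1-\cdots-E'_{d-4}.$$

Blow up $n$ further very general points of $\tilde K$, and let $L'=H'-\sum m_iE_i$. Then $L'^2=L^2\ge0$. Since $d\ge6$, at least two 1's have been added to the list of multiplicities. The remaining $d-6$ can be grouped into blocks $(1,1)$, with one left over if $d$ is odd. In that case we count it among the twelve arbitrary entries. By Proposition 2.6, $L'$ is nef.

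Now let $S$ be very general of degree $d$. By the Noether–Lefschetz theorem, any irreducible curve on its blow up, other than the $E_i$, comes from a nonzero section of some ${\cal O}_S(k)$ with multiplicities $\mu_i$ at the points. Surfaces of degree $d$ with $n$ distinct smooth points form an irreducible family, over which the spaces $H^0({\cal O}(k))$ form a vector bundle. The existence of a nonzero section with multiplicities at least $\mu_i$ is thus a closed condition, and it holds on $S'$ at very general points. Pulling back such a section, we find that $kH'-\sum\mu_iE_i$ is effective. Therefore
$$L\cdot\Big(kH-\sum\mu_iE_i\Big)=kd-\sum m_i\mu_i=L'\cdot\Big(kH'-\sum\mu_iE_i\Big)\ge0,$$
and $L$ is nef. $\diamondsuit$

For arbitrary $n$ and arbitrary multiplicities we get the conjecture up to an explicit error.

**Corollary 2.7**: *Let $m_1\ge m_2\ge\cdots\ge m_n\ge0$, put $m_i=0$ for $i>n$, and let $\delta(x)=x^2+4\min\{1,x\}$. Then $L$ is nef if $S$ has degree $d\ge6$ and $L^2\ge\delta(m_{12})$, or if $S$ is a K3 surface and $L^2\ge2+\delta(m_{13})$.*

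**Proof**: Let $i_0$ be 12 in the first case and 13 in the second. Cut the sequence $m_{i_0},m_{i_0+1},\ldots$ into consecutive pieces, a piece beginning with $x>0$ having length $2\lceil1/x\rceil$. Stop when only zeros remain. Raising every entry of each piece to its first entry gives a paired list.

If a piece begins with $x$ and is followed by the entry $x'$, its sum of squares grows by at most $(2\lceil1/x\rceil-1)(x^2-x'^2)$. This equals $x^2-x'^2$ if $x\ge1$, and is at most $x^2-x'^2+4(x-x')$ if $x<1$. The total growth is thus at most $\delta(m_{i_0})$. Theorem 2.2 applies to the enlarged multiplicities, and so $L$ is nef. $\diamondsuit$

## 3. Table

The table lists cases in which $L^2\ge0$ is known to imply that $L$ is nef. The first three rows are earlier results. Except in the first row, the surface is very general.

| Surface | Number of points | Multiplicities | Reference |
|---|---|---|---|
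| any polarized surface | $n$ large | equal | [O2] |
| K3 of genus 2; degree $4$, $6$ or at least $8$ | $n=1$ | arbitrary | [R] |
| degree $d\ge4$ | all $n$ | equal | [C] |
| degree $d\ge6$ | $n\le11$ | arbitrary | Theorem 2.2(a) |
| even degree $d\ge6$ | $n\le12$ | arbitrary | Theorem 2.2(a) |
| K3 of any genus | $n\le12$ | arbitrary, with $L^2\ge2$ | Theorem 2.2(b) |
| K3 of any genus | $n\le14$ | two equal to 1, the rest arbitrary | Proposition 2.6 |
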